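\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Two-phonon origin of the 64~meV line and the isotope shift of the zero-phonon line of silicon-vacancy centers in diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The luminescence of the negatively charged silicon-vacancy (SiV) center in diamond contains a sharp line 64~meV below the zero-phonon line (ZPL), with an offset that scales as the inverse square root of the silicon mass. The line has been attributed to a single odd-parity phonon, but its intensity is unexplained, and \emph{ab initio} theory recovers only about 70\% of the isotope shift of the ZPL. We give a common explanation of both. Inversion symmetry forbids the emission of one odd phonon, even with Herzberg-Teller coupling, but allows the emission of pairs. For harmonic odd modes, with arbitrary mode mixing and arbitrary Jahn-Teller coupling to even modes, we derive the exact two-phonon band and sharp inequalities that tie its intensity to the isotope shift of the ZPL. These results identify the line as the overtone of an axial silicon vibration at 31.9~meV. With the published excited-state frequency and no further parameter, the assignment gives the observed polarization, an intensity of 3.4\% of the ZPL (measured: about 3\%), and a $^{28}$Si--$^{29}$Si shift of the ZPL of 0.36--0.42~meV (measured: 0.36~meV; previous theory: 0.26~meV). It requires a ground-state frequency about one quarter below the density functional value, a discrepancy that we do not resolve. A predicted absorption line near 110~meV offers a direct test.
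\end{abstract}

\maketitle

\section{Introduction}

The negatively charged silicon-vacancy (SiV) center in diamond is a source of indistinguishable photons \cite{Sipahigil2014}. Its Si atom occupies the inversion center of a split vacancy with $D_{3d}$ symmetry \cite{Goss1996,Hepp2014}. The zero-phonon line (ZPL) at 1.681~eV connects the $^2E_u$ excited state with the $^2E_g$ ground state, and both are dynamic Jahn-Teller (JT) systems \cite{Hepp2014,Rogers2014}.

Two features of the photoluminescence (PL) respond to the Si mass $m$ \cite{Dietrich2014}. The ZPL moves down by 87~GHz (0.36~meV) for $^{29}$Si and by 166~GHz (0.69~meV) for $^{30}$Si. A narrow sideband line lies 63.76, 62.74, and 61.55~meV ($\pm0.06$~meV) below the ZPL for $^{28}$Si, $^{29}$Si, and $^{30}$Si. This line is polarized like the ZPL \cite{Rogers2014} and has about 3\% of its intensity \cite{Londero2018}.

Dietrich \emph{et al.}\ \cite{Dietrich2014} assigned the line to one quantum of the axial Si vibration. Londero \emph{et al.}\ \cite{Londero2018} used density functional theory (DFT) to find an axial $A_{2u}$ resonance at 43.4~meV and a transverse $E_u$ resonance at 60.1~meV, which rise to 56.1 and 63.2~meV in the excited state. They tentatively reassigned the line to one $E_u$ phonon. They noted that its appearance was unexplained and mentioned the Herzberg-Teller effect as a possible cause. Their ZPL shifts, 0.26 and 0.50~meV, were too small, which they tentatively ascribed to the JT effect.

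Later work has not removed these difficulties. Norambuena \emph{et al.}\ \cite{Norambuena2016} obtained a one-phonon line by introducing a phenomenological mixing of the two electronic states. The \emph{ab initio} lineshapes of Thiering and Gali \cite{Thiering2018} contain neither this line nor its analog in the GeV center. Recent dilute-limit methods \cite{Santha2026,Turiansky2026} compute the spectral density of linear coupling, which vanishes for odd modes. Ekimov \emph{et al.}\ \cite{Ekimov2017,Ekimov2018} found that absorption and PL differ strongly, and attributed this and the ZPL shift to a large change of the impurity frequency upon excitation.

In this paper we argue that this frequency change also produces the 64~meV line, which is a \emph{two}-phonon line. Several ingredients are well established: the even-quantum rule for non-totally-symmetric vibrations \cite{Herzberg1933}, harmonic Franck-Condon factors with mode mixing \cite{Sharp1964}, and the theory of quadratic coupling in impurity spectra \cite{Osadko1979}. To our knowledge, the assignment, the inequalities between the two-phonon intensity and the isotope shift of the ZPL, and the resulting account of the SiV data are new. We perform no electronic structure calculations. All numbers follow from the formulas below and from published data.

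Section~\ref{methods} defines the model. Section~\ref{sideband} treats the selection rule, shape, and isotope shift of the sideband. Section~\ref{zpl} relates its intensity to the isotope shift of the ZPL. Section~\ref{disc} compares the results with experiment and states what remains open, and Sec.~\ref{summ} concludes. We set $\hbar=1$.

\section{Methodology \label{methods}}

\subsection{Vibronic Hamiltonian}

We assume throughout that the center has inversion symmetry and emits by electric-dipole transitions from the lowest vibronic levels of $^2E_u$. Section~\ref{parity} needs nothing more. Elsewhere we describe the ground ($a=g$) and excited ($a=e$) manifolds by
\begin{equation}
H_a=H_a^{\rm even}+\tfrac12\left(\mathbf p^2+\mathbf q\cdot D_a\mathbf q\right).
\label{H}
\end{equation}
Here $\mathbf q$ collects all odd mass-weighted displacements, $\mathbf p$ their momenta, and $D_a$ is their dynamical matrix. The operator $H_a^{\rm even}$ acts on the orbital, the spin, and the even displacements, and is otherwise arbitrary. It may contain multimode JT coupling, spin-orbit coupling, and anharmonicity. The transition dipole may depend on the even displacements in any way.

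Parity excludes terms linear in $\mathbf q$ from both $H_a$ and the transition dipole. We neglect anharmonic terms that contain $\mathbf q$, the dependence of $D_a$ on the orbital state within a doublet, and terms of second and higher order in $\mathbf q$ in the dipole. The first two were also neglected in Ref.~\onlinecite{Londero2018}. The matrices $D_g$ and $D_e$ need not be close and need not commute.

Since Eq.~(\ref{H}) is a sum of commuting parts, the lineshape for each polarization is the convolution of an even and an odd factor. The Si displacement is odd, so $m$ enters only the odd factor. Every line of the odd factor produces a replica of the ZPL with the same polarization.

\subsection{Characterization of phonons}

We take a crystal of arbitrary finite size with a clamped, $D_{3d}$-symmetric surface, so that $D_a$ is positive definite. We define
\begin{equation}
W_a=D_a^{1/2},\qquad \Delta D=D_e-D_g ,
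\end{equation}
and denote the ground-state modes by $W_g|k\rangle=\omega_k|k\rangle$.

Let $|s_i\rangle$, $i=x,y,z$, be the unit vector that displaces only the Si atom, with $z$ along the defect axis. The $A_{2u}$ modes and the two rows of the $E_u$ modes form three orthogonal subspaces, invariant under both $D_a$. We call them channels; channel $i$ contains $|s_i\rangle$. With $P=\sum_i|s_i\rangle\langle s_i|$, the Si weight of a mode is $p_k=\langle k|P|k\rangle$. These weights sum to one in each channel.

Mass weighting gives $m\,dD_a/dm=-(PD_a+D_aP)/2$. First-order perturbation theory then yields the standard relations
\begin{equation}
m\frac{d\omega_k}{dm}=-\frac{p_k\omega_k}{2},\qquad
m\frac{d}{dm}\Tr W_a=-\frac12\Tr PW_a .
\label{HF}
\end{equation}
We characterize a line at a distance $E$ from the ZPL by its isotope exponent $\alpha=-d\ln E/d\ln m$. The $^{28}$Si and $^{30}$Si data quoted above give
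\begin{equation}
E=63.8~\text{meV},\qquad \alpha=0.51\pm0.02 .
\label{data}
\end{equation}

\section{Results: phonon sideband \label{sideband}}

\subsection{Absence of one-phonon lines \label{parity}}

The inversion $\mathcal I$ of electrons and nuclei together commutes with the full Hamiltonian. This remains true with anharmonicity, JT and spin-orbit coupling, nonadiabatic mixing of the two manifolds, and homogeneous strain. The dipole operator obeys $\mathcal I\mathbf d\,\mathcal I=-\mathbf d$. For eigenstates with parities $\pi_i$ and $\pi_f$,
\begin{equation}
\langle f|\mathbf d|i\rangle=-\pi_f\pi_i\langle f|\mathbf d|i\rangle .
\end{equation}
The emitting level has $\pi_i=-1$. A level of $^2E_g$ with $n$ odd phonons has $\pi_f=(-1)^n$, and none of the above interactions changes this label. Hence \emph{the emission amplitude for a single $A_{2u}$ or $E_u$ phonon vanishes to all orders in these interactions.}

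This is Laporte's rule applied to vibronic states. It excludes the Herzberg-Teller and strain mechanisms considered in Refs.~\onlinecite{Londero2018,Thiering2018}. It also clarifies the mixing parameter of Ref.~\onlinecite{Norambuena2016}. If that parameter is a number, it represents a static field that breaks inversion symmetry. If it is caused by a vibration, it is proportional to an odd displacement, and the resulting coupling creates two odd phonons.

The final state must therefore be even, yet it involves the Si atom strongly. By the Hellmann-Feynman theorem, any level obeys $m\,dE_n/dm=-\langle K_{\rm Si}\rangle_n$, where $K_{\rm Si}$ is the kinetic energy of the Si nucleus. The final state thus carries $\alpha E\approx E/2$ more Si kinetic energy than the lowest level. This is the entire kinetic energy of a harmonic excitation of energy $E$. Even phonons leave the Si atom at rest, so we turn to pairs of odd phonons.

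\subsection{Two-phonon band \label{band}}

The odd part of the emitting state is $\psi_e\propto\exp(-\mathbf q\cdot W_e\mathbf q/2)$. We introduce
\begin{equation}
T=W_g^{-1/2}W_eW_g^{-1/2},\quad C=f(T),\quad f(t)=\frac{t-1}{t+1}.
\label{C}
\end{equation}
In the variables $\boldsymbol\xi=W_g^{1/2}\mathbf q$, the state is annihilated by $T\boldsymbol\xi+\partial_{\boldsymbol\xi}$. In terms of ground-state phonon operators this condition reads $(\mathbf b+C\mathbf b^\dagger)\psi_e=0$. Therefore \cite{Sharp1964}
\begin{equation}
\psi_e\propto\exp\Big(-\tfrac12\sum_{kl}C_{kl}b_k^\dagger b_l^\dagger\Big)|0\rangle .
\label{squeezed}
\end{equation}
Relative to the ZPL, the two-phonon band and its total weight are
\begin{align}
I_2(E)&=\tfrac12\sum_{kl}C_{kl}^2\,\delta(E-\omega_k-\omega_l),\label{I2}\\
R&=\tfrac12\Tr C^2 .\label{R}
\end{align}
The matrix $C$ does not connect different channels. Photon counts carry the additional factor $(1-E/E_{\rm ZPL})^3$.

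In absorption the roles of $g$ and $e$ are exchanged. This replaces $T$ by a matrix similar to $T^{-1}$, and $f(1/t)=-f(t)$. Thus \emph{$R$ is the same in absorption and emission}, although the two bands lie at different energies.

Londero \emph{et al.}\ stressed that a resonance must not be confused with an individual supercell mode. We therefore rewrite Eq.~(\ref{I2}) in terms of local densities of states. Let $G=(W_g+W_e)^{-1}$. Then $C=1-2W_g^{1/2}GW_g^{1/2}$. Substituting $W_e=G^{-1}-W_g$ in $\Delta D=W_e^2-W_g^2$ gives $G\,\Delta D\,G=1-GW_g-W_gG$. Comparing matrix elements of these two identities, we obtain
\begin{equation}
C_{kl}=\frac{2\sqrt{\omega_k\omega_l}}{\omega_k+\omega_l}\,\langle k|G\,\Delta D\,G|l\rangle .
\label{Ckl}
\end{equation}
A ground-state mode also satisfies
\begin{equation}
\langle k|\Delta D=\langle k|(W_e^2-\omega_k^2),\quad
\langle k|(W_e+\omega_k)G=\langle k| .
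\label{two}
\end{equation}
In the second relation we write $W_e+\omega_k=2\omega_k+(W_e-\omega_k)$ and use the first. This gives $2\omega_k\langle k|G=\langle k|M(\omega_k)$, where
\begin{equation}
M(\omega)=1-\Delta D\,(W_e+\omega)^{-1}G .
\end{equation}
We now define $\Lambda=M(\omega)\,\Delta D\,M(\omega')^{\mathsf T}$ and $\rho(\omega)=\sum_k|k\rangle\langle k|\,\delta(\omega-\omega_k)$. With $\omega'=E-\omega$, Eqs.~(\ref{I2}) and (\ref{Ckl}) become
\begin{equation}
I_2(E)=\frac{1}{8E^2}\int_0^E
\frac{\Tr\left[\rho(\omega)\Lambda\rho(\omega')\Lambda^{\mathsf T}\right]}{\omega\omega'}\,d\omega .
\label{general}
\end{equation}

Every term of $\Lambda$ begins and ends with $\Delta D$, so the trace involves only atoms whose force constants change. Moreover, $\Lambda$ is singular only at negative $\omega$ or $\omega'$. The band is thus a convolution of two \emph{ground-state} local densities of states with a nonresonant weight. Its sharp features lie at sums of ground-state resonance energies and follow their isotope shifts.

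The weight has a closed form when one force constant changes in a channel, $\Delta D=\lambda|v\rangle\langle v|$ with $\lambda>0$. In this case $M(\omega)|v\rangle=\mu(\omega)|v\rangle$, where
\begin{equation}
\mu(\omega)=1-\lambda\langle v|(W_e+\omega)^{-1}G|v\rangle .
\end{equation}
We restrict both matrices to the subspace generated from $|v\rangle$ by $D_g$, outside which $C=0$. In this subspace $\langle k|v\rangle\neq0$, and the excited-state frequencies $\nu_k$ interlace strictly: $\omega_1<\nu_1<\omega_2<\dots$.

The rational function $\mu$ tends to one at infinity and has at most simple poles at $-\nu_k$. It vanishes at each $-\omega_k$, because Eq.~(\ref{two}) gives
\begin{multline}
\lambda\langle k|v\rangle\langle v|(W_e-\omega_k)^{-1}G|v\rangle\\
=\langle k|(W_e+\omega_k)G|v\rangle=\langle k|v\rangle .
\end{multline}
Hence $\mu(\omega)=\prod_k(\omega+\omega_k)/(\omega+\nu_k)$. Writing $\rho_v=\langle v|\rho|v\rangle$, we find
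\begin{equation}
I_2(E)=\frac{\lambda^2}{8E^2}\,(j*j)(E),\quad
j(\omega)=\frac{\mu(\omega)^2}{\omega}\rho_v(\omega),
\label{rankone}
\end{equation}
where $*$ denotes convolution.

To eliminate the $\nu_k$, we use the determinant identity
\begin{equation}
Z(y)\equiv\prod_k\frac{y^2+\nu_k^2}{y^2+\omega_k^2}
=1+\lambda\int\frac{\rho_v(\omega)\,d\omega}{\omega^2+y^2}
\end{equation}
and the integral $\int_0^\infty\ln(y^2+a^2)\,dy/(y^2+\omega^2)=(\pi/\omega)\ln(\omega+a)$. They give
\begin{equation}
\ln\mu(\omega)=-\frac{\omega}{\pi}\int_0^\infty\frac{\ln Z(y)}{\omega^2+y^2}\,dy .
\label{mu}
\end{equation}
Factorizations of this type are familiar from quadratic coupling and from the x-ray edge problem \cite{Osadko1979,Nozieres1969}. Equations (\ref{rankone})--(\ref{mu}) depend on the crystal only through $\rho_v$, so they apply directly to the dilute limit.

By interlacing,
\begin{equation}
\frac{d\ln\mu}{d\ln\omega}=\sum_k\left(\frac{\omega}{\omega+\omega_k}-\frac{\omega}{\omega+\nu_k}\right)\in[0,1].
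\end{equation}
The factor $\mu^2/\omega$ therefore varies no faster than $\omega^{\pm1}$, for any crystal size and coupling strength. A narrow Lorentzian resonance at $\Omega_g$ with width $\Gamma$ gives a line at $2\Omega_g$ with width $2\Gamma$ and the same isotope exponent.

\subsection{Isotope shifts of two-phonon lines \label{ident}}

Consider a final state with energy $\varepsilon\ge0$ in the even sector and with odd phonons $k_1,\dots,k_n$. Then $E=\varepsilon+\sum_j\omega_{k_j}$, and Eq.~(\ref{HF}) gives
\begin{equation}
(1-2\alpha)E=\varepsilon+\sum_j(1-p_{k_j})\,\omega_{k_j}.
\label{budget}
\end{equation}
Every term on the right is non-negative. According to Eq.~(\ref{data}), the left side is below 4~meV at two standard deviations.

For $n=2$ both phonons belong to one channel, and there are two cases.

(i) The modes are different. Then $p_k+p_l\le1$, and Eq.~(\ref{budget}) implies $\min(\omega_k,\omega_l)\le(1-2\alpha)E<4$~meV. Such phonons are long acoustic waves with a smooth density of states. By Eq.~(\ref{general}) they produce a continuum and not a line.

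(ii) The modes are the same. Then $\varepsilon\le(1-2\alpha)E$ and $p_k\omega_k=\alpha E$, so that
\begin{equation}
\alpha E\le\omega_k\le E/2,\qquad p_k\ge2\alpha .
\end{equation}

For $n\ge4$ and $\alpha=1/2$, all the phonons are pure Si modes. In Eq.~(\ref{squeezed}) the progression of each such mode decreases with the number of pairs. A stronger isotope-sensitive line would then lie closer to the ZPL, and none was found \cite{Dietrich2014}.

Only case (ii) remains. \emph{The line is the overtone of an almost pure Si vibration with}
\begin{equation}
\Omega_g=E/2=31.9~\text{meV}.
\label{Og}
\end{equation}
Equation (\ref{budget}) is exact for discrete modes. In applying it to the observed line we treat a narrow resonance as one mode, an approximation supported by the small ratio of width to energy, about $5/64$.

\section{Results: zero-phonon line and intensities \label{zpl}}

\subsection{Isotope shift of the zero-phonon line}

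The only mass-dependent part of $E_{\rm ZPL}$ is $\tfrac12\Tr(W_e-W_g)$. Equation (\ref{HF}) gives
\begin{equation}
\delta\equiv-4m\frac{dE_{\rm ZPL}}{dm}
=\sum_i\left(\bar\omega_i^e-\bar\omega_i^g\right),
\label{delta}
\end{equation}
where $\bar\omega_i^a=\langle s_i|W_a|s_i\rangle$ is the mean frequency of the Si-projected density of states. The measured shift corresponds to $\delta=41$~meV. The shift calculated in Ref.~\onlinecite{Londero2018} corresponds to $\delta=30$~meV.

The operator $H_a^{\rm even}$ has dropped out of Eq.~(\ref{delta}). \emph{JT coupling to $E_g$ phonons, of any strength, contributes nothing to the Si isotope shift.} Within Eq.~(\ref{H}), the missing 11~meV must come from the odd force constants.

\subsection{Lower bound on the two-phonon weight}

Let $c_i<1$ be the largest modulus of an eigenvalue of $C$ in channel $i$. The spectrum of $T$ in this channel lies between $(1-c_i)/(1+c_i)$ and $(1+c_i)/(1-c_i)$. With $|y\rangle=W_g^{1/2}|s_i\rangle$, the ratio
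\begin{equation}
\bar\omega_i^e/\bar\omega_i^g=\langle y|T|y\rangle/\langle y|y\rangle
\end{equation}
lies in the same interval, so $|f(\bar\omega_i^e/\bar\omega_i^g)|\le c_i$. Since $\Tr C^2\ge\sum_ic_i^2$, we obtain
\begin{equation}
R\ge\frac12\sum_i\left(\frac{\bar\omega_i^e-\bar\omega_i^g}{\bar\omega_i^e+\bar\omega_i^g}\right)^2
\ge\frac{\delta^2}{2\sum_i(\bar\omega_i^e+\bar\omega_i^g)^2}.
\label{lower}
\end{equation}
The second step is the Cauchy-Schwarz inequality.

Equation (\ref{lower}) holds for any crystal size, resonance width, and mode mixing. It cannot be improved. The first inequality is an equality for a Si atom in a rigid cage, and the second is an equality when the three channels are equivalent.

Thus \emph{an isotope shift of the ZPL forces a two-phonon sideband}. If no odd mode lies above the top of the diamond spectrum, 167~meV, the measured $\delta$ gives $R\ge0.25\%$. For mean frequencies near 60~meV the bound is about 2\%. Pair emission is missed by any calculation that uses the same modes in both electronic states.

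\subsection{Intensity of the overtone}

The function $f$ is concave for $t>0$, and $C=f(T)=-f(T^{-1})$. Applying Jensen's inequality to each of these forms gives, for any unit vector $|n\rangle$,
\begin{equation}
f\!\left(\frac{1}{\langle n|T^{-1}|n\rangle}\right)\le\langle n|C|n\rangle\le f\big(\langle n|T|n\rangle\big).
\label{jensen}
\end{equation}

First consider a resonance of finite width. Let $|u\rangle$ be any normalized combination of ground-state modes with frequencies in $[\omega_-,\omega_+]$. Its harmonic-mean frequency in state $a$ is $h_a=1/\langle u|W_a^{-1}|u\rangle$. We choose $|n\rangle\propto W_g^{-1/2}|u\rangle$, so that $\langle n|T^{-1}|n\rangle=h_g/h_e$. The vector $|n\rangle$ lies in the same frequency window. The sum of $C_{kl}^2$ over this window is therefore at least $\langle n|C|n\rangle^2$. For $h_e\ge h_g$ it follows that
\begin{equation}
\int_{2\omega_-}^{2\omega_+}I_2(E)\,dE\ge\frac12\left(\frac{h_e-h_g}{h_e+h_g}\right)^2 .
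\label{window}
\end{equation}

Next let $|u\rangle=|s_z\rangle$ be a ground-state mode of frequency $\Omega_g$, as the exponent $\alpha=1/2$ indicates, and let $h_e\ge\Omega_g$. Its overtone has weight $R_2=\langle s_z|C|s_z\rangle^2/2$. Equation (\ref{jensen}) bounds this weight on both sides:
\begin{equation}
\frac{h_e-\Omega_g}{h_e+\Omega_g}\le\sqrt{2R_2}\le\frac{\delta_z}{\delta_z+2\Omega_g}.
\label{twosided}
\end{equation}
Here $\delta_z=\bar\omega_z^e-\Omega_g$ is the axial part of the ZPL shift in Eq.~(\ref{delta}). No assumption has been made about the excited-state modes. If the axial vibration is also a single mode $\Omega_e$ in the excited state, the bounds coincide and give the familiar result
\begin{equation}
R_2=\frac12\left(\frac{\Omega_e-\Omega_g}{\Omega_e+\Omega_g}\right)^2 .
\label{single}
\end{equation}

\section{Discussion \label{disc}}

The position of the line and its isotope exponent were used to reach Eq.~(\ref{Og}). The polarization, the intensity, and the shift of the ZPL were not, so they test the assignment. The results are collected in Table~\ref{tab}. The numerical values treat the axial resonance as a single Si mode and are estimates, unlike the inequalities above.

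\begin{table}[b]
\caption{The two assignments compared with experiment \cite{Dietrich2014,Rogers2014}. The zero intensity in the second column follows from Sec.~\ref{parity}. The measured intensity is as quoted in Ref.~\onlinecite{Londero2018}. The two ZPL shifts are not independent tests. Energies are in meV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & One $E_u$ & Two $A_{2u}$ & Expt.\\
 & (Ref.~\onlinecite{Londero2018}) & (this work) & \\
\hline
Position in PL & 60.1 & input & 63.8\\
Intensity/ZPL & 0 & 3.4\% & $\sim$3\%\\
Polarization & --- & as ZPL & like ZPL\\
ZPL shift, $^{29}$Si & 0.26 & 0.36--0.42 & 0.36\\
ZPL shift, $^{30}$Si & 0.50 & 0.69--0.81 & 0.69\\
Position in absorption & 63.2 & $\approx110$ & ---\\
\end{tabular}
\end{ruledtabular}
\end{table}

The overtone is a replica of the ZPL and has its polarization. This agrees with the observation that the axial dipole dominates both lines, whereas the 41~meV band has the opposite polarization \cite{Rogers2014}.

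The intensity can first be tested without DFT input. The photon-energy factor for this line is 0.89. If the transverse channels do not soften upon excitation, then $\delta_z\le41$~meV, and Eq.~(\ref{twosided}) limits the line to 6.8\% of the ZPL. Conversely, an intensity of 3\% requires $\delta_z\ge22$~meV. The two measurements are compatible, and they imply that the vibration seen in the sideband supplies more than half of the ZPL shift.

We now take $\Omega_e=56.1$~meV from Ref.~\onlinecite{Londero2018}. Equation (\ref{single}) gives $R_2=\tfrac12(24.2/88.0)^2=3.8\%$, or 3.4\% in photon counts. Equivalently, an intensity of 3\% gives $\Omega_e=54$~meV, and the range 2--4\% gives 49--59~meV.

The same value of $\Omega_g$ repairs the ZPL shift. Lowering the axial ground-state frequency from 43.4 to 31.9~meV adds 11.5~meV to $\delta$, which matches the missing 11~meV. The two shifts increase by $\tfrac12(11.5~\text{meV})(1-\sqrt{m_{28}/m})$ and become 0.36 and 0.69~meV. This agreement is closer than the estimate warrants. In Ref.~\onlinecite{Londero2018} the sum over all modes exceeds the contribution of the resonances by a factor of 1.6. Applying this factor to the correction gives the upper values in Table~\ref{tab}.

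These comparisons also select the axial mode. If the 31.9~meV mode were the $E_u$ doublet, with $\Omega_e=63.2$~meV, the line would have about 10\% of the ZPL intensity and $\delta$ would be about 86~meV. Both values are far too large.

The main open question is why DFT gives 43.4~meV. Equation (\ref{Og}) requires an axial force constant that is 54\% of the calculated one, and two functionals are reported to agree on the quasi-local modes \cite{Thiering2018}. Weak anharmonicity cannot close this gap. To first order, a quartic term gives levels $\Omega(n+\frac12)+\chi(n^2+n+\frac12)$ with $\chi\propto1/m$. The fundamental then lies at $E/2-\chi$, where $\chi=(\alpha-\frac12)E/3$, and Eq.~(\ref{data}) limits $|\chi|$ to about 1~meV.

One possible source of error is the coupling of $^2E_g$ to $^2E_u$ by the axial displacement. This pseudo-JT coupling softens the lower state \cite{Bersuker2006}, so its force constant is a difference of two terms. Both calculations evaluated it with fractionally occupied orbitals. We have not shown that this explains the discrepancy. If 43.4~meV is correct, one of the assumptions of Sec.~\ref{methods} must fail. A static breaking of inversion symmetry, for example, lies outside our analysis.

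The assignment is therefore an inference from exact results and existing data, and it can be tested in three ways.

1. Low-temperature absorption should contain an isotope-sensitive line at $2\Omega_e\approx110$~meV above the ZPL (98--118~meV for the range above), polarized like the ZPL. There should be no such line near 60~meV. The strong asymmetry between absorption and PL reported in Ref.~\onlinecite{Ekimov2018} is qualitatively consistent with this, but we have not compared with those spectra quantitatively.

2. The fundamental should be infrared active along the defect axis, at 257~cm$^{-1}$ for $^{28}$Si and 248~cm$^{-1}$ for $^{30}$Si.

3. An axial electric field should induce a PL line 31.9~meV below the ZPL, with an intensity quadratic in a weak field.

Equation (\ref{squeezed}) also gives a four-phonon line at 128~meV with weight $\tfrac32R_2^2\approx0.2\%$. Its weakness may explain why no isotope shift was detected in the sideband feature at that energy \cite{Dietrich2014}.

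\section{Summary and Conclusions \label{summ}}

Inversion symmetry excludes the one-phonon assignments of the 64~meV line of the SiV center, and JT coupling to even phonons cannot supply the missing isotope shift of the ZPL. For harmonic odd modes we derived the exact two-phonon band, Eq.~(\ref{general}), and the bounds (\ref{lower}), (\ref{window}), and (\ref{twosided}) on its intensity. The measured isotope exponent identifies the line as the overtone of a Si vibration at 31.9~meV. This single frequency, together with the published excited-state data, accounts for the polarization and intensity of the line and for the isotope shift of the ZPL. Obtaining it from first principles remains an open problem. The derivations apply equally to other impurities at the center of a split vacancy. For GeV, whose sharp line lies near 43~meV \cite{Thiering2018}, they suggest an impurity vibration near 22~meV.

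\end{document}
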